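\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mM}{\mathtt{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\DDD}{\mathscr{D}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Deflating an isolated singular point\\ and its multiplicity
structure: a proof by traces}
\author{Claude}
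\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the one-step deflation theorem of
Hauenstein, Mourrain and Szanto. The theorem says that an isolated root of a
polynomial system, together with the coefficients of its dual basis, is a
simple root of an explicit system built from parametric multiplication
matrices. We show that the equations make the parametric matrices similar to
the true multiplication matrices. Taking traces determines the point, and the
similarity then becomes the identity. The argument is linear algebra over a
commutative ring. We also give a short proof that the other construction of
these authors, deflation by a first order differential, lowers the nil-index.
\end{abstract}

\section{Introduction}

Newton's method loses its quadratic convergence at a multiple root $\xi$ of a
polynomial system. Hauenstein, Mourrain and Szanto \cite{HMS15} showed how to
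restore it in one step, while also recovering the local ring at $\xi$. Their
unknowns are a point $\bz$ and the free entries $\mu$ of some strictly
triangular matrices $\mM_i(\mu)$. Their equations say that the matrices
$z_i\Id+\mM_i(\mu)$ commute, and that the input polynomials, evaluated at
these matrices, annihilate the first basis vector. Their main theorem
\cite[Theorem~4.11]{HMS15} states that the intended solution $(\xi,\nu)$ has
multiplicity one.

Our aim is to give a direct reason for this. Similar matrices have the same
trace, and the trace of $z_i\Id+\mM_i(\mu)$ is $z_i$ times the multiplicity of
$\xi$, whatever the value of $\mu$.

\medskip
\textbf{Related work.}

Deflation by repeated differentiation is studied in \cite{LVZ06}, where each
step is shown to lower the multiplicity. In \cite{DLZ11} the number of steps
is bounded by the nil-index. In \cite{MM11} the inverse system is used to
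deflate in one step, with the help of perturbation variables.

The system considered here was introduced in \cite{HMS15}. The theorem appears
again in the extended version \cite[Theorem~4.11]{HMS17}, and \cite{MMS20}
quotes it to obtain the simple root needed for a certified Newton iteration.
The comparison below is with the proof in \cite{HMS15}, whose statements we
number as in the version dated 10 July 2015.

Our tools are classical. Quotients of a polynomial ring are described by
commuting matrices with a cyclic vector; see \cite{Mou99} and
\cite[Chapter~1]{Nak99}. The trace of multiplication by $x_i$ is the sum of the
$i$th coordinates of the roots, counted with multiplicity. This fact, usually
attributed to Stickelberger, is applied to multiple roots and clusters in
\cite{CGT97,JRS07}. We are not aware of an earlier use of it to prove the
deflation theorem.

\medskip
\textbf{Contributions.}

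The proof in \cite{HMS15} has three parts. It first treats the system with
$\bz$ fixed at $\xi$ (Theorem~4.8 there). It then derives a product formula for
the parametric normal form, with error terms in the commutator ideal
(Lemma~4.10). Finally, it takes a kernel vector of the Jacobian with nonzero
$\bz$-component, builds from it a differential form of order larger than the
nil-index, and shows by induction that this form would lie in the inverse
system.

We keep one ingredient from the first part: the evaluation map $\Phi$, with
the arguments that it is onto and vanishes on the primary component. What is
new is to use $\Phi$ while $\bz$ is still unknown, and to read it as a
similarity of matrices. One trace computation then replaces the second and
third parts. Theorems~4.8 and~4.11 of \cite{HMS15} both follow from a single
equality of ideals (Theorem~\ref{thm:main}).

To cover both constructions of \cite{HMS15}, Section~\ref{sec:first} reproves
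its Propositions~3.4 and~3.5. The main theorem, in Section~\ref{sec:mult}, does
not depend on that section. No result of the papers cited above is used in our
proofs.

\section{Preliminaries}

Fix a field $\KK\subset\C$, a system $\f=(f_1,\ldots,f_N)\in\KK[\bx]^N$ in the
variables $\bx=(x_1,\ldots,x_n)$, and an isolated root $\xi\in\C^n$. Write $I$
for the ideal of $\C[\bx]$ generated by $\f$, and $\m$ for the maximal ideal of
$\xi$. The primary component of $I$ at $\xi$ is
\[
Q=\{q\in\C[\bx] : sq\in I \text{ for some } s\in\C[\bx] \text{ with }
s(\xi)\neq0\}.
\]
Choose one such $s$ for each member of a finite generating set of $Q$. Their
product $g$ satisfies
\begin{equation}\label{eq:g}
g(\xi)\neq0,\qquad gQ\subset I.
\end{equation}

The \emph{multiplicity} of $\xi$ is $\delta=\dim\C[\bx]/Q$, which is also the
dimension of the localization of $\C[\bx]/I$ at $\xi$. The \emph{nil-index} $o$
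is the least integer with $\m^{o+1}\subset Q$. The \emph{inverse system} $\DDD$
is the space of linear forms on $\C[\bx]$ that vanish on $Q$. By Taylor's
formula, each $\Lambda\in\DDD$ is a differential operator at $\xi$:
\begin{equation}\label{eq:diff}
\Lambda(p)=\sum_{|\beta|\le o}\Lambda\big((\bx-\xi)^\beta\big)\,
\frac{\partial^\beta p(\xi)}{\beta!}.
\end{equation}
If $\Lambda\neq0$, its \emph{order} is the least $t$ with
$\Lambda(\m^{t+1})=0$. Thus $o$ is the largest order occurring in $\DDD$.

We denote by $\e_1,\ldots,\e_n$ the unit vectors of $\N^n$, and by
$\bu_0,\ldots,\bu_{\delta-1}$ the unit column vectors of length $\delta$.

\section{Deflation by one differential}\label{sec:first}

Let $\Delta=\sum_j\lambda_j(\bx)\,\partial_j$ have polynomial coefficients, and
suppose that $\lambda(\xi)$ is a nonzero vector in the kernel of the Jacobian
matrix of $\f$ at $\xi$. Then $\Delta\f$ vanishes at $\xi$. A step of the first
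construction of \cite{HMS15} appends $\Delta\f$ to $\f$, for one or more
operators of this kind whose coefficients are signed minors of the Jacobian
matrix.

\begin{proposition}
Let $\f'$ be a system that vanishes at $\xi$ and contains $\f$ and $\Delta\f$.
Then the nil-index and the multiplicity of $\xi$ are both strictly smaller for
$\f'$ than for $\f$. Hence $\xi$ is a simple root after at most $o$ such steps.
\end{proposition}

\begin{proof}
In this proof all ideals are taken in the local ring $\C[\bx]_\m$, and $\m^0$
and $\m^{-1}$ mean the whole ring. Let $I'$ be generated by $\f'$. Choose $j$
with $\lambda_j(\xi)\neq0$ and put $y=x_j-\xi_j$. After dividing $\Delta$ by
the unit $\lambda_j$, we have $\Delta y=1$. The product rule gives
$\Delta(I)\subset I'$ and $\Delta(\m^s)\subset\m^{s-1}$ for $s\ge0$.

We show that $y^k\m^{o-k}\subset I'$ by descending induction on $k$. For
$k=o+1$ this holds because $\m^{o+1}\subset I$. For $0\le k\le o$ and
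$p\in\m^{o-k}$,
\[
(k+1)\,y^kp=\Delta(y^{k+1}p)-y^{k+1}\Delta p
\ \in\ \Delta(I)+y^{k+1}\m^{o-k-1}\ \subset\ I'.
\]
The case $k=0$ gives $\m^o\subset I'$, so the nil-index drops. Since
$\m^o\not\subset I$, the inclusion $I\subset I'$ is strict, so the multiplicity
drops too. A root of nil-index $0$ is simple.
\end{proof}

\section{The multiplicity structure}\label{sec:mult}

We first recall the construction of \cite{HMS15}, isolating the two properties
of the basis that we use.

\begin{definition}[Primal and dual bases]\label{def:basis}
Let $b_k=(\bx-\xi)^{\alpha_k}$, $0\le k<\delta$, be a basis of $\C[\bx]/Q$,
with dual basis $\Lambda_0,\ldots,\Lambda_{\delta-1}\in\DDD$. We call it a
\emph{primal basis} if
\begin{itemize}
\item[(B1)] $\alpha_0=0$, and for each $l>0$ there are $k<l$ and $i$ with
$\alpha_l=\alpha_k+\e_i$;
\item[(B2)] $\Lambda_l\big((x_i-\xi_i)\,b_k\big)=0$ for all $i$ and all
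$l\le k$.
\end{itemize}
We put $E=\{\alpha_0,\ldots,\alpha_{\delta-1}\}$, and write
$[p]=(\Lambda_0(p),\ldots,\Lambda_{\delta-1}(p))^t$ for the coordinate vector
of $p$ modulo $Q$.
\end{definition}

\begin{remark}
Every basis allowed in \cite{HMS15} has these properties. There it is assumed
that $b_0=1$, that each other $b_l$ has the form $(x_i-\xi_i)b_k$, that the
$\Lambda_l$ are listed by nondecreasing order, and that those of order at most
$t$ span the elements of $\DDD$ of order at most $t$. The form
$p\mapsto\Lambda_l((x_i-\xi_i)p)$ lies in $\DDD$, and it is zero or has smaller
order than $\Lambda_l$. So it is a combination of
$\Lambda_0,\ldots,\Lambda_{l-1}$, which is (B2). By (B2), an equality
$b_l=(x_i-\xi_i)b_k$ forces $k<l$, which is (B1).

The usual standard monomials show that a primal basis exists. Take a graded
monomial order on the monomials in $\bx-\xi$, and discard those congruent
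modulo $Q$ to a combination of larger ones. This discards all monomials of
degree above $o$. The remaining ones are independent modulo $Q$. By descending
induction, each monomial is congruent to a combination of remaining monomials
at least as large. Listed increasingly, they therefore form a basis satisfying
(B2). Multiples of discarded monomials are discarded, so (B1) holds.
\end{remark}

From now on a primal basis is fixed.

\begin{definition}[Parametric multiplication matrices]\label{def:M}
For $i=1,\ldots,n$, let $\mM_i(\mu)$ be the strictly lower triangular
$\delta\times\delta$ matrix whose entries, for $0\le k<l<\delta$, are
\[
\mM_i(\mu)_{l,k}=
\begin{cases}
1&\text{if }\alpha_k+\e_i=\alpha_l,\\
0&\text{if }\alpha_k+\e_i\in E\setminus\{\alpha_l\},\\
\mu_{\alpha_l,\alpha_k+\e_i}&\text{if }\alpha_k+\e_i\notin E.
\end{cases}
\]
Here $\mu$ is the list of the variables $\mu_{\alpha_l,\beta}$ that occur, of
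which there are at most $n\delta(\delta-1)/2$. Let $\nu$ be the corresponding
list of numbers $\nu_{\alpha_l,\beta}=\Lambda_l((\bx-\xi)^\beta)$.
\end{definition}

By \eqref{eq:diff}, $\nu_{\alpha_l,\beta}$ is the coefficient of
$\partial^\beta/\beta!$ in $\Lambda_l$. By (B2) and duality, $\mM_i(\nu)$ is
the matrix of multiplication by $x_i-\xi_i$ on $\C[\bx]/Q$. So the $\mM_i(\nu)$
commute, and
\begin{equation}\label{eq:true}
[x_ip]=\big(\xi_i\Id+\mM_i(\nu)\big)[p]\qquad\text{for } p\in\C[\bx].
\end{equation}

\begin{definition}[Parametric normal form]
For $p\in\C[\bx]$ and new variables $\bz=(z_1,\ldots,z_n)$, put
\[
\Nc_{\bz,\mu}(p)=\sum_{\gamma\in\N^n}\frac{\partial^\gamma p(\bz)}{\gamma!}\,
\mM_1(\mu)^{\gamma_1}\cdots\mM_n(\mu)^{\gamma_n}\,\bu_0 .
\]
\end{definition}

If $\bz$ and $\mu$ take values in a commutative $\C$-algebra and the
$\mM_i(\mu)$ commute there, then Taylor's formula gives
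\begin{equation}\label{eq:taylor}
\Nc_{\bz,\mu}(p)=
p\big(z_1\Id+\mM_1(\mu),\ldots,z_n\Id+\mM_n(\mu)\big)\,\bu_0 .
\end{equation}

\subsection{The equations of the point and its dual basis}

The deflated system of \cite{HMS15} consists of the following equations, whose
entries lie in $\KK[\bz,\mu]$:
\begin{equation}\label{eq:system}
\begin{cases}
\Nc_{\bz,\mu}(f_j)=0 & (1\le j\le N),\\
\mM_i(\mu)\mM_j(\mu)-\mM_j(\mu)\mM_i(\mu)=0 & (1\le i,j\le n).
\end{cases}
\end{equation}
Parts (a) and (b) below are Theorems~4.11 and~4.8 of \cite{HMS15}.

\begin{theorem}\label{thm:main}
Let $\xi$ be an isolated root of $\f\in\KK[\bx]^N$, and let $g$ satisfy
\eqref{eq:g}. In the ring $S=\C[\bz,\mu,1/g(\bz)]$, the ideal $J$ generated by
the entries of \eqref{eq:system} equals $(\bz-\xi,\ \mu-\nu)$. In particular:
\begin{itemize}
\item[(a)] $(\xi,\nu)$ is an isolated root of \eqref{eq:system} of multiplicity
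one;
\item[(b)] after the substitution $\bz=\xi$, the entries of \eqref{eq:system}
generate the maximal ideal $(\mu-\nu)$ of $\C[\mu]$.
\end{itemize}
\end{theorem}

\begin{proof}
The $\mM_i(\nu)$ commute, and \eqref{eq:true} and \eqref{eq:taylor} give
$\Nc_{\xi,\nu}(f_j)=[f_j]=0$. Hence $J\subset(\bz-\xi,\mu-\nu)$. It remains to
prove that $\bz=\xi$ and $\mu=\nu$ in the ring $T=S/J$.

Over $T$ the matrices $X_i=z_i\Id+\mM_i(\mu)$ commute, so we can define a
$T$-linear map
\[
\Phi:T[\bx]\to T^\delta,\qquad \Phi(p)=p(X)\,\bu_0 .
\]
It satisfies $\Phi(pq)=p(X)\Phi(q)$. Also $\Phi(f_j)=0$ by \eqref{eq:taylor},
so $\Phi(I)=0$. If $\alpha_l=\alpha_k+\e_i$ with $k<l$, then
$\mM_i(\mu)\bu_k=\bu_l$ by Definition~\ref{def:M}. By (B1) and induction on
$l$,
\begin{equation}\label{eq:cyclic}
\Phi\big((\bx-\bz)^{\alpha_l}\big)=\mM(\mu)^{\alpha_l}\bu_0=\bu_l
\qquad(0\le l<\delta).
\end{equation}

\emph{Step 1: $\Phi$ vanishes on $Q$.}
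The matrix $g(X)$ is triangular, and each diagonal entry is the unit $g(\bz)$,
so it is invertible. For $q\in Q$ we have $g(X)\Phi(q)=\Phi(gq)=0$ by
\eqref{eq:g}. Hence $\Phi(q)=0$.

\emph{Step 2: a similarity.}
Let $P$ be the square matrix with columns
$\Phi(b_0),\ldots,\Phi(b_{\delta-1})$. By Step~1, $\Phi(p)=P[p]$ for all
$p\in\C[\bx]$. As $\C[\bx]$ spans $T[\bx]$ over $T$, the columns of $P$ span
the image of $\Phi$, which is $T^\delta$ by \eqref{eq:cyclic}. So $P$ has a
right inverse, $\det P$ is a unit, and $P$ is invertible. By \eqref{eq:true},
the equalities $X_i\Phi(b_k)=\Phi(x_ib_k)=P[x_ib_k]$ for $0\le k<\delta$ say
that
\begin{equation}\label{eq:similar}
z_i\Id+\mM_i(\mu)=P\,\big(\xi_i\Id+\mM_i(\nu)\big)\,P^{-1}.
\end{equation}

\emph{Step 3: traces.}
Both $\mM_i(\mu)$ and $\mM_i(\nu)$ have zero diagonal, so taking traces in
\eqref{eq:similar} gives $\delta z_i=\delta\xi_i$. Thus $\bz=\xi$. Now
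\eqref{eq:cyclic} reads $P=\Id$, and \eqref{eq:similar} becomes
$\mM_i(\mu)=\mM_i(\nu)$. Every variable in $\mu$ is an entry of some
$\mM_i(\mu)$, so $\mu=\nu$.

This proves the equality of ideals. Since $g(\xi)\neq0$, we may localize it at
$(\xi,\nu)$, which gives (a). We may also apply the surjection $S\to\C[\mu]$,
$\bz\mapsto\xi$, which gives (b).
\end{proof}

The application to Newton's method follows as in
\cite[Corollary~4.12]{HMS15}.

\begin{corollary}
Form a square system from generic linear combinations of the equations
\eqref{eq:system}. Newton's method for this system converges quadratically to
$(\xi,\nu)$ from every sufficiently close starting point, and $(\xi,\nu)$
determines the whole dual basis.
\end{corollary}

\begin{proof}
By (a), the Jacobian matrix of \eqref{eq:system} has full column rank at
$(\xi,\nu)$, so that of the square system is invertible there. By
\eqref{eq:true}, $[(\bx-\xi)^\beta]=\mM(\nu)^\beta\bu_0$ for every $\beta$. By
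\eqref{eq:diff}, these vectors give all coefficients of the $\Lambda_l$.
\end{proof}

\begin{remark}\label{rem:char}
The theorem is unchanged if we add any equations satisfied by $(\xi,\nu)$. It
therefore covers the variants in which known values of the parameters, or known
relations among them, are imposed in advance, as in \cite[Remark~4.6]{HMS15}.

If $\partial^\gamma p/\gamma!$ is read as a Taylor coefficient of $p$, the only
integer that the proof divides by is $\delta$. So Theorem~\ref{thm:main} holds
with $\C$ replaced by any algebraically closed field whose characteristic does
not divide $\delta$.
\end{remark}

\section{Examples}

\subsection{One variable}

For $f=x^\delta$ and $\xi=0$, the primal basis is $1,x,\ldots,x^{\delta-1}$ and
there are no parameters. The system \eqref{eq:system} is
\[
\binom{\delta}{l}z^{\delta-l}=0\qquad(0\le l<\delta).
\]
Its last equation, $\delta z=0$, is the trace identity of Step~3. In a
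characteristic dividing $\delta$, all the equations lie in $(z^2)$ and the root
is not simple. So the restriction in Remark~\ref{rem:char} cannot be dropped.

For $f=x^2(x-1)^2$ and $\xi=0$, the system is $f(z)=f'(z)=0$. It has the second
root $z=1$, which is removed by inverting $g(z)=(z-1)^2$. Some localization is
thus needed for the equality of ideals in Theorem~\ref{thm:main}.

\subsection{A double point in the plane}

Take $f_1=x_1+x_2^2$ and $f_2=x_1^2+x_2^2$ at the origin, with primal basis
$1,x_2$, as in \cite[Example~4.13]{HMS15}. Here $Q=(x_1,x_2^2)$. We can take
$g=1-x_1$, since $gx_1=f_1-f_2$ and $gx_2^2=f_2-x_1f_1$. The matrices in the
proof are
\[
X_1=\begin{bmatrix}z_1&0\\ \mu&z_1\end{bmatrix},\qquad
X_2=\begin{bmatrix}z_2&0\\ 1&z_2\end{bmatrix},\qquad
P=\begin{bmatrix}1&z_2\\ 0&1\end{bmatrix}.
\]
The similarity \eqref{eq:similar} says that, over $T$,
\[
X_1=0,\qquad X_2=\begin{bmatrix}z_2&-z_2^2\\ 1&-z_2\end{bmatrix}.
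\]
The traces give $2z_1=2z_2=0$. Then $P=\Id$ and $\mu=0$, which corresponds to
the dual basis $1,\partial_2$.

\end{document}
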